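\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\ls}{\lesssim}
\newcommand{\ve}{\varepsilon}
\newcommand{\F}{F^\alpha_{p,q}(X)}

\begin{document}

\title{\bf\Large Sobolev and Triebel--Lizorkin Spaces via Averages on Balls under Lower Ricci Curvature Bounds
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 46E36; Secondary 42B25, 42B35, 53C23.
\endgraf {\it Key words and phrases}. Sobolev space, Triebel--Lizorkin space, ball average, Lusin-area function, RCD space.}}
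\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p,q\in(1,\infty)$ and let $X$ be an $\RCD(K,N)$ space with $N<\infty$, for instance a complete Riemannian manifold with Ricci curvature bounded below. We prove that the square function built from the differences between $f$ and its ball averages $B_tf$ characterizes the Haj{\l}asz and Newtonian Sobolev space $W^{1,p}(X)$, with constants depending only on $K$, $N$ and $p$. This answers, for these spaces, a question of Alabern, Mateu and Verdera. The same differences characterize the Triebel--Lizorkin spaces $\F$ in an explicit range of $\alpha$ extending beyond $1$. If $X$ is uniformly non-collapsed, they characterize the Sobolev spaces of all orders $0<\alpha<\min\{2,1+2/p\}$, and this bound cannot be raised. We also show that the first order characterization fails on a doubling space supporting a Poincar\'e inequality.
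\end{abstract}

\section{Introduction}\label{s1}

First order Sobolev spaces on metric measure spaces are well understood, thanks to the pointwise gradients of Haj{\l}asz \cite{h96} and the Newtonian spaces of Shanmugalingam \cite{sh}. Neither notion reaches smoothness above $1$. Alabern, Mateu and Verdera \cite{amv} proposed a definition that does. Let
$$B_tf(x):=\fint_{B(x,t)}f\,d\mu:=\frac1{V(x,t)}\int_{B(x,t)}f\,d\mu,\qquad V(x,t):=\mu(B(x,t)).$$
They proved that, for $\alpha\in(0,2)$ and $p\in(1,\infty)$,
\begin{equation}\label{amv}
\big\|(-\Delta)^{\alpha/2}f\big\|_{L^p(\mathbb R^n)}\sim
\left\|\left[\int_0^\infty t^{-2\alpha}|f-B_tf|^2\,\frac{dt}t\right]^{1/2}\right\|_{L^p(\mathbb R^n)};
\end{equation}
see also Wheeden \cite{wh}. The right-hand side makes sense on every metric measure space. In \cite[Section 1]{amv} they raised the question of how the resulting space, for $\alpha=1$, is related to those of \cite{h96,sh}.

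Dai et al. \cite{dgyy} extended \eqref{amv} to Besov and Triebel--Lizorkin spaces on $\mathbb R^n$. Chang et al. \cite{clyy} obtained Lusin-area function and $g_\lambda^*$-function versions, and suggested them as definitions of spaces of smoothness at least $1$ on spaces of homogeneous type. Barcel\'o et al. \cite{blp} treated the round sphere for $p=2$. These proofs use the Fourier transform or spherical harmonics. On general manifolds, Coulhon et al. \cite{crt} characterized Sobolev spaces by averages of $|f(x)-f(y)|$, which is possible only for $\alpha<1$. Recently, Hyde \cite{hyde} characterized $W^{1,2}$ on $\RCD(K,N)$ spaces, assumed bounded if $K<0$, by local approximation with harmonic functions, and noted the analogy with \eqref{amv}. Harmonic functions on such spaces need not have the mean value property, however. The difficulty when $\alpha\ge1$ is that the first order part of $f-B_tf$ has to cancel. On $\mathbb R^n$ this is due to the symmetry of balls, which a curved space does not have.

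In this article we show that a lower bound on the Ricci curvature can take the place of symmetry.

Except in Subsection \ref{s3.2}, $(X,d,\mu)$ is an $\RCD(K,N)$ space with full support, where $K\le0$ and $N\in(1,\infty)$; see \cite{ags,g15}. Examples include complete $N$-dimensional Riemannian manifolds with $\mathrm{Ric}\ge K$, their measured Gromov--Hausdorff limits, finite-dimensional Alexandrov spaces, and closed convex domains of $\mathbb R^N$. The Haj{\l}asz and Newtonian spaces on $X$ coincide for $p\in(1,\infty)$, and we denote them by $W^{1,p}(X)$. Let $\Delta$ be the Laplacian of $X$ and, for $t>0$, let
$$P_t:=e^{t^2\Delta}\qquad\text{and}\qquad Q_t:=-t^2\Delta e^{t^2\Delta}.$$
We write $\|\cdot\|_p:=\|\cdot\|_{L^p(X)}$ and, for a measurable family $(g_t)_{t\in(0,1)}$ of functions on $X$,
$$\|g_t\|_{p,q}:=\left\|\left[\int_0^1|g_t|^q\,\frac{dt}t\right]^{1/q}\right\|_p.$$

\begin{definition}\label{d1}
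Let $\alpha\in(0,2)$ and $p,q\in(1,\infty)$. The \emph{Triebel--Lizorkin space} $\F$ consists of all $f\in L^p(X)$ with
$$\|f\|_{\F}:=\|f\|_p+\|t^{-\alpha}Q_tf\|_{p,q}<\infty.$$
The \emph{$g$-function} and the \emph{Lusin-area function} of $f$ via ball averages are, respectively,
\begin{align*}
\cG_{\alpha,q}f&:=\left[\int_0^1t^{-\alpha q}|f-B_tf|^q\,\frac{dt}t\right]^{1/q},\\
\cS_{\alpha,q}f&:=\left\{\int_0^1t^{-\alpha q}\big[B_t(|f-B_tf|)\big]^q\,\frac{dt}t\right\}^{1/q}.
\end{align*}
\end{definition}

\begin{remark}\label{r1}
(i) This is the usual heat semigroup definition of $\F$ (see \cite{kp}). On $\mathbb R^n$ it gives the classical spaces.

(ii) By the Littlewood--Paley theory of symmetric Markov semigroups \cite{cow,cdmy}, $F^\alpha_{p,2}(X)$ is the Sobolev space $(I-\Delta)^{-\alpha/2}L^p(X)$, and
$$\|f\|_{F^\alpha_{p,2}(X)}\sim\|f\|_p+\|(-\Delta)^{\alpha/2}f\|_p.$$

(iii) The Riesz transform inequalities $\|f\|_p+\|(-\Delta)^{1/2}f\|_p\sim\|f\|_p+\|\nabla f\|_p$ (see \cite{jlz} and \cite[Theorem 1.1]{ctt}) then give $F^1_{p,2}(X)=W^{1,p}(X)$. The constants in (ii) and (iii) depend only on $K$, $\alpha$ and $p$.
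\end{remark}

Our first result answers the question of \cite{amv} on all $\RCD(K,N)$ spaces. It needs no bound on the injectivity radius, the volume or the sectional curvature. To our knowledge, it is new even for $p=2$ on manifolds with non-negative Ricci curvature.

\begin{theorem}\label{t1}
Let $p\in(1,\infty)$. Then $f\in W^{1,p}(X)$ if and only if $f\in L^p(X)$ and $\cG_{1,2}f\in L^p(X)$. Moreover,
$$\|f\|_p+\|\nabla f\|_p\sim\|f\|_p+\|\cG_{1,2}f\|_p,$$
with constants depending only on $K$, $N$ and $p$. If $K=0$, then also
$$\|\nabla f\|_p\sim\left\|\left[\int_0^\infty|f-B_tf|^2\,\frac{dt}{t^3}\right]^{1/2}\right\|_p,$$
with constants depending only on $N$ and $p$.
\end{theorem}

Theorem \ref{t1} follows from a result which also covers smoothness orders above $1$.

\begin{theorem}\label{t2}
Let $p,q\in(1,\infty)$, $m:=\max\{p,q\}$ and $f\in L^p(X)$.

{\rm(i)} If $0<\alpha<\min\{2,1+\frac2m\}$, then
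$$\|\cS_{\alpha,q}f\|_p\ls\|\cG_{\alpha,q}f\|_p\ls\|f\|_{\F}.$$

{\rm(ii)} If $0<\alpha<1+\frac1{3m}$, then the conditions $f\in\F$, $\cG_{\alpha,q}f\in L^p(X)$ and $\cS_{\alpha,q}f\in L^p(X)$ are equivalent, and
\begin{equation}\label{main}
\|f\|_{\F}\sim\|f\|_p+\|\cG_{\alpha,q}f\|_p\sim\|f\|_p+\|\cS_{\alpha,q}f\|_p.
\end{equation}
The constants depend only on $K$, $N$, $\alpha$, $p$ and $q$.
\end{theorem}

Following \cite{dpg}, $X$ is called \emph{non-collapsed} if $\mu$ is the Hausdorff measure $\mathcal H^N$. We call it \emph{uniformly non-collapsed} if, in addition, $v:=\inf_{x\in X}V(x,1)>0$. All compact Riemannian manifolds, compact Alexandrov spaces and convex bodies are of this kind.

\begin{theorem}\label{t3}
Let $X$ be uniformly non-collapsed, $p,q\in(1,\infty)$ and $m:=\max\{p,q\}$. Then the conclusion of Theorem \ref{t2}{\rm(ii)} holds for all
$$0<\alpha<\min\left\{2,\,1+\frac2m\right\},$$
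with constants depending also on $v$. In particular, ball averages characterize $(I-\Delta)^{-\alpha/2}L^p(X)$ whenever $0<\alpha<\min\{2,1+2/p\}$.
\end{theorem}

\begin{remark}\label{r2}
(i) For $p,q\le2$, Theorem \ref{t3} gives the whole Euclidean range $\alpha\in(0,2)$. For $p>2$ a restriction is necessary: if $\alpha>1+2/p$, then \eqref{main} fails on a convex sector of the plane (Theorem \ref{t4}). Thus the upper bound on $\alpha$ in Theorems \ref{t2}(i) and \ref{t3} cannot be raised when $q\le\max\{p,2\}$, which includes all Sobolev spaces.

(ii) In Theorem \ref{t1}, the curvature bound cannot be replaced by doubling and a Poincar\'e inequality (Theorem \ref{t5}). So the space of \cite{amv} does not agree with those of \cite{h96,sh} in that generality.

(iii) We do not claim that the bound $1+\frac1{3m}$ is optimal. We do not know whether Theorem \ref{t3} holds without non-collapsing, or whether its dependence on $q$ is needed. The endpoint $\alpha=1+2/p$ is not treated.
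\end{remark}

Theorems \ref{t1}, \ref{t2} and \ref{t3} are proved in Section \ref{s2}. To estimate $B_th(x)-h(x)$, we expand $h(y)-h(x)$ at the variable point $y$ instead of at the center $x$. The first order term is then $\frac12\langle\nabla h,\nabla d(x,\cdot)^2\rangle$, and an integration by parts turns its average over the ball into an average of $t^2\Delta h$. This supplies the cancellation. For the converse, we show that a mixture $A_t$ of ball averages gains two derivatives in $L^1$, by the Laplacian comparison theorem, and one derivative pointwise. Interpolating these estimates with the direct one gives a gain of more than one derivative for every $p$, which is enough for an absorption argument. In the non-collapsed case we use instead that $V(\cdot,t)(I-B_t)$ is symmetric and, after normalization, close to $-\Delta$. Section \ref{s3} contains the two counterexamples.

We end with some conventions. We write $A\ls B$ if $A\le CB$, where $C$ depends only on $K$, $N$, the exponents involved and, in the setting of Theorem \ref{t3}, on $v$. We write $A\sim B$ if $A\ls B\ls A$. Further, $d_x:=d(x,\cdot)$, $\chi_E$ is the characteristic function of $E$, $p'$ is the exponent conjugate to $p$, and $\|\cdot\|_{r\to r}$ is the operator norm on $L^r(X)$.

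\section{Proofs of Theorems \ref{t1}, \ref{t2} and \ref{t3}}\label{s2}

We first list the known facts that we use. The space $X$ is proper and geodesic, and local bounds on $|\nabla u|$ give local Lipschitz bounds on $u$.

\smallskip
(a) \emph{Doubling} \cite{st}. If $0<t\le R\le20$, then $V(x,R)\ls(R/t)^NV(x,t)$. Hence, by the Fubini theorem,
\begin{equation}\label{fub}
\int_XB_tF\,d\mu\sim\int_XF\,d\mu,\qquad F\ge0,\ t\in(0,1].
\end{equation}

(b) \emph{Measure contraction} \cite{st,grs}. For every $x$ and almost every $y$, there is a unique geodesic $\gamma_{y,x}:[0,1]\to X$ from $y$ to $x$. For $F\ge0$, $t\in(0,1]$ and $\sigma\in[0,1)$,
$$\int_{B(x,t)}F(\gamma_{y,x}(\sigma))\,d\mu(y)\ls(1-\sigma)^{-N}\int_{B(x,t)}F\,d\mu.$$

(c) \emph{Laplacian comparison} \cite{g15}. If $\varphi\ge0$ is Lipschitz and supported in $B(y,2)$, then $-\int_X\langle\nabla d_y^2,\nabla\varphi\rangle\,d\mu\le C\int_X\varphi\,d\mu$.

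(d) \emph{Second order calculus} \cite{g18,gt}. Every $h$ in the $L^2$-domain $D(\Delta)$ lies in $H^{2,2}(X)$, and $\|\Hess h\|_2^2\le\|\Delta h\|_2^2+|K|\,\|\nabla h\|_2^2$. Let $\pi$ be an optimal geodesic plan with bounded support whose time marginals have uniformly bounded densities. Then $\sigma\mapsto h(\gamma(\sigma))$ is of class $C^2([0,1];L^2(\pi))$. Its first two derivatives are $\langle\nabla h,\nabla\phi_\sigma\rangle$ and $\Hess h(\nabla\phi_\sigma,\nabla\phi_\sigma)$, evaluated at $\gamma(\sigma)$, where $\nabla\phi_\sigma$ is the velocity field given by the Kantorovich potentials \cite[Theorems 1.1 and 1.2]{gt}.

(e) \emph{Cut-off functions} \cite{mn}. For $x\in X$ and $R\in(0,1]$, there is a Lipschitz function $\eta\in D(\Delta)$, equal to $1$ on $B(x,2R)$ and vanishing outside $B(x,4R)$, with $|\eta|+R|\nabla\eta|+R^2|\Delta\eta|\ls1$.

(f) \emph{Heat kernel bounds} \cite{jlz}. The symmetric kernel $H_t$ of $P_t$ satisfies, for $t\in(0,2]$,
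$$\frac{e^{-d(x,y)^2/(3t^2)}}{V(x,t)}\ls H_t(x,y)\le H_t^*(x,y)\ls\frac{e^{-d(x,y)^2/(5t^2)}}{V(x,t)},$$
where $H_t^*:=H_t+t|\nabla_yH_t|+t^2|\Delta_yH_t|$. The bound on $\Delta_yH_t$ follows from the Gaussian upper bound by \cite{dav}.

(g) \emph{Maximal inequality} \cite{xu}. Let $\cM g:=\sup_{t>0}P_t|g|$. Then $\|\cM g_t\|_{p,q}\ls\|g_t\|_{p,q}$ for all $p,q\in(1,\infty)$.

\smallskip
We record some consequences. By (a) and (f),
\begin{equation}\label{ker}
H_s^*(x,y)\ls(t/s)^NH_{2t}(x,z)\qquad\text{if }0<s\le t\le1\text{ and }d(y,z)\le10t.
\end{equation}
In particular, $|Q_tg|\ls P_{2t}|g|$ for $t\in(0,1]$, and, for $R\in(0,1]$ and $x\in X$,
\begin{equation}\label{sup}
|P_Rg|+R|\nabla P_Rg|+R^2|\Delta P_Rg|\ls P_{2R}|g|(x)\qquad\text{on }B(x,10R).
\end{equation}
Averaging \eqref{ker} over $z\in B(y,\tau)$, we obtain
\begin{equation}\label{area}
\int_XH_s^*(x,y)|F(y)|\,d\mu(y)\ls(t/s)^NP_{2t}(B_\tau|F|)(x),\qquad0<s,\tau\le t\le1.
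\end{equation}
The lower bound in (f) gives $B_t|g|+B_{5t}|g|\ls P_t|g|\le\cM g$ for $t\in(0,1]$. Let
$$O_tu(x):=\fint_{B(x,5t)}|u(y)-u(x)|\,d\mu(y).$$
Using \eqref{sup}, and also the preceding inequality when $t>R$, we find that
\begin{equation}\label{osc}
O_t(P_Rg)\ls\min\{1,t/R\}\,\big(P_{2R}|g|+P_tP_R|g|\big),\qquad t,R\in(0,1].
\end{equation}
The last factor is at most $2\cM g$, and its $L^1$ norm is at most $2\|g\|_1$.

From now on, $p,q\in(1,\infty)$ and $m:=\max\{p,q\}$. For a measurable family $(T_R)_{R\in(0,1)}$ of linear operators, let $[T_R]_{p,q}$ be the norm of the map $(g_R)\mapsto(T_Rg_R)$ with respect to $\|\cdot\|_{p,q}$.

\begin{lemma}\label{l-int}
Assume that $|T_Rg|\le a_1\cM\cM g$ for all $R$ and $g$. Then $[T_R]_{p,q}\ls a_1$. Moreover, $[T_R]_{p,q}\ls a_0^\theta a_1^{1-\theta}$ in each of the following cases:

{\rm(i)} $[T_R]_{p_0,q_0}\ls a_0$ for all $p_0,q_0\in(1,2)$, and $0<\theta<\min\{1,2/m\}$;

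{\rm(ii)} $\sup_R\|T_R\|_{1\to1}\le a_0$, and $0<\theta<1/m$;

{\rm(iii)} $\sup_R\|T_R\|_{2\to2}\le a_0$, and $0<\theta<2/\max\{p,p',q,q'\}$.
\end{lemma}

\begin{proof}
By (g), $[T_R]_{p_1,q_1}\ls a_1$ for all $p_1,q_1\in(1,\infty)$. In (ii) and (iii), the Fubini theorem gives $[T_R]_{1,1}\le a_0$ and $[T_R]_{2,2}\le a_0$, respectively. The conditions on $\theta$ allow us to write
$$\frac1p=\frac\theta{p_0}+\frac{1-\theta}{p_1},\qquad\frac1q=\frac\theta{q_0}+\frac{1-\theta}{q_1},\qquad p_1,q_1\in(1,\infty),$$
with $p_0,q_0\in(1,2)$ in (i), $p_0=q_0=1$ in (ii), and $p_0=q_0=2$ in (iii). The lemma follows from the Riesz--Thorin theorem for mixed norms \cite{bp}.
\end{proof}

Let $(E_s)_{s\in(0,1)}$ be a measurable family of bounded operators on $L^p(X)$, and put $E_s:=0$ for $s\ge1$. For $\lambda>0$, define
$$n_E(\lambda):=[E_{\lambda R}P_R]_{p,q}.$$
The next lemma reduces all our results to estimates of $n_E$.

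\begin{lemma}\label{l-abs}
Let $0<\beta\le\alpha<2$, $f\in F^\beta_{p,q}(X)$ and
$$\kappa:=\int_0^\infty n_E(\lambda)\max\{\lambda^{-\alpha},\lambda^{-\beta}\}\,\frac{d\lambda}\lambda.$$

{\rm(i)} If $\beta=\alpha$, then $\|s^{-\alpha}E_sf\|_{p,q}\ls\kappa\|f\|_{\F}$.

{\rm(ii)} If $\kappa\le1/8$, then $\|f\|_{\F}\ls\|f\|_p+\|s^{-\alpha}(Q_s-E_s)f\|_{p,q}$.
\end{lemma}

\begin{proof}
Since $R\,\partial_RP_{\sqrt2R}=-4P_RQ_R$, we have the Calder\'on reproducing formula
$$f=\int_0^1P_Rf_R\,\frac{dR}R\ \text{ in }L^p(X),\qquad f_R:=4Q_Rf+\chi_{(1/e,1)}(R)P_{\sqrt{2-R^2}}f.$$
Put $f_R:=0$ for $R\ge1$. Then $|E_sf|\le\int_0^\infty|E_sP_{s/\lambda}f_{s/\lambda}|\,\frac{d\lambda}\lambda$.

For $\delta\in(0,1)$, let $w(s):=s^{-\beta}(s+\delta)^{\beta-\alpha}$. We have
$$w(s)\le s^{-\alpha}\qquad\text{and}\qquad w(\lambda R)\le\max\{\lambda^{-\alpha},\lambda^{-\beta}\}\,w(R).$$
The Minkowski inequality, the substitution $s=\lambda R$ and (g) now give
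$$\|w(s)E_sf\|_{p,q}\le\kappa\|w(R)f_R\|_{p,q}\le4\kappa\|w(s)Q_sf\|_{p,q}+C\kappa\|f\|_p.$$
This proves (i). If $\kappa\le1/8$, it also gives
$$\|w(s)Q_sf\|_{p,q}\le\tfrac12\|w(s)Q_sf\|_{p,q}+C\|f\|_p+\|s^{-\alpha}(Q_s-E_s)f\|_{p,q}.$$
The left-hand side is finite because $f\in F^\beta_{p,q}(X)$. We absorb the first term on the right and let $\delta\to0$ to obtain (ii).
\end{proof}

We now turn to the cancellation in $h-B_th$. For $t\in(0,1]$, let
\begin{align*}
\Phi_t(x,y)&:=\tfrac12\big[t^2-d(x,y)^2\big]_+=\int_0^t\tau\chi_{B(x,\tau)}(y)\,d\tau,\\
W_t(x)&:=\int_X\Phi_t(x,y)\,d\mu(y)=\int_0^t\tau V(x,\tau)\,d\tau\sim t^2V(x,t).
\end{align*}

\begin{lemma}\label{l-tay}
Let $t\in(0,1]$, let $h\in D(\Delta)$ be locally Lipschitz, and put
$$\rho(x,y):=h(y)-h(x)-\tfrac12\langle\nabla h,\nabla d_x^2\rangle(y).$$
Then
\begin{equation}\label{rho}
\left[\int_X\fint_{B(x,t)}|\rho(x,y)|^2\,d\mu(y)\,d\mu(x)\right]^{1/2}\ls t^2\big(\|\Delta h\|_2+\|\nabla h\|_2\big).
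\end{equation}
For every locally Lipschitz function $u$ and every $x\in X$,
\begin{align}\label{id}
\int_{B(x,t)}u\,[h-h(x)]\,d\mu
&=\int_X\Phi_t(x,\cdot)\big[u\Delta h+\langle\nabla u,\nabla h\rangle\big]\,d\mu\\
&\quad+\int_{B(x,t)}u\,\rho(x,\cdot)\,d\mu.\nonumber
\end{align}
In particular,
\begin{equation}\label{jack}
\|h-B_th\|_2\ls t^2\big(\|\Delta h\|_2+\|\nabla h\|_2\big).
\end{equation}
\end{lemma}

\begin{proof}
Fix $x\in X$ and $\tau\in(0,1)$. Let $\pi$ be the image of the normalized measure on $B(x,t)$ under $y\mapsto\gamma_{y,x}(\tau\,\cdot)$. By (b), the plan $\pi$ is as in (d). Its Kantorovich potentials are multiples of $d_x^2$, its initial velocity is $-\frac\tau2\nabla d_x^2$, and the geodesic starting at $y$ has speed $\tau d(x,y)$. Hence (d) and the Taylor formula give, for almost every $y\in B(x,t)$,
$$\Big|h(\gamma_{y,x}(\tau))-h(y)+\frac\tau2\langle\nabla h,\nabla d_x^2\rangle(y)\Big|\le t^2\int_0^1|\Hess h|(\gamma_{y,x}(\sigma))\,d\sigma.$$
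Letting $\tau\to1$ along a sequence, we obtain the same bound for $|\rho(x,y)|$.

We next argue as in the segment inequality of Cheeger and Colding \cite{cc}. For $F\ge0$ and $\sigma\in[0,1]$,
$$\int_X\fint_{B(x,t)}F(\gamma_{y,x}(\sigma))\,d\mu(y)\,d\mu(x)\ls\int_XF\,d\mu.$$
If $\sigma\le1/2$, this follows from (b) and \eqref{fub}. If $\sigma>1/2$, we first exchange $x$ and $y$, using that $\gamma_{y,x}(\sigma)=\gamma_{x,y}(1-\sigma)$ for almost every pair and that $V(x,t)\sim V(y,t)$. Taking $F:=|\Hess h|^2$ and applying (d), we obtain \eqref{rho}.

The function $\Phi_t(x,\cdot)$ is Lipschitz, has compact support, and has gradient $-\frac12\chi_{B(x,t)}\nabla d_x^2$. Therefore
$$\int_X\Phi_t(x,\cdot)u\Delta h\,d\mu=\frac12\int_{B(x,t)}u\langle\nabla h,\nabla d_x^2\rangle\,d\mu-\int_X\Phi_t(x,\cdot)\langle\nabla u,\nabla h\rangle\,d\mu,$$
which is \eqref{id}. The choice $u\equiv1$ gives
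$$|h(x)-B_th(x)|\le t^2B_t(|\Delta h|)(x)+\fint_{B(x,t)}|\rho(x,y)|\,d\mu(y).$$
Now \eqref{jack} follows from \eqref{fub} and \eqref{rho}.
\end{proof}

\begin{lemma}\label{l-dir}
Let $\lambda,R\in(0,1]$ and $T_R:=(I-B_{\lambda R})P_R$. Then $\|T_R\|_{1\to1}\ls\lambda^2$, and $[T_R]_{p_0,q_0}\ls\lambda^2$ for all $p_0,q_0\in(1,2)$.
\end{lemma}

\begin{proof}
Fix $x\in X$, take $\eta$ as in (e), and let $h:=\eta P_Rg$. By \eqref{sup} and the Leibniz rule, $h\in D(\Delta)$ and
$$\|\Delta h\|_2+\|\nabla h\|_2\ls R^{-2}V(x,R)^{1/2}P_{2R}|g|(x).$$
Since $T_Rg=h-B_{\lambda R}h$ on $B(x,R)$, it follows from \eqref{jack} that
\begin{equation}\label{loc}
\big[B_R(|T_Rg|^2)(x)\big]^{1/2}\ls\lambda^2P_{2R}|g|(x).
\end{equation}
Integrating in $x$ and using \eqref{fub}, we obtain the first assertion.

For any family $(\varphi_R)$, by \eqref{fub}, the Cauchy--Schwarz inequality on balls and \eqref{loc},
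\begin{align*}
\int_0^1\!\!\int_X|T_Rg_R||\varphi_R|\,d\mu\,\frac{dR}R
&\ls\lambda^2\int_0^1\!\!\int_X\cM g_R\,\big[\cM(|\varphi_R|^2)\big]^{1/2}\,d\mu\,\frac{dR}R\\
&\ls\lambda^2\|g_R\|_{p_0,q_0}\|\varphi_R\|_{p_0',q_0'}.
\end{align*}
The last step uses (g) with the pairs $(p_0,q_0)$ and $(p_0'/2,q_0'/2)$. The second assertion follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}(i)]
The first inequality follows from $B_t|g|\ls\cM g$ and (g). For the second, let $E_s:=I-B_s$, and choose $0<\theta<\min\{1,2/m\}$ with $1+\theta>\alpha$. By \eqref{osc},
$$|E_{\lambda R}P_Rg|\ls\min\{1,\lambda\}\,\cM g.$$
Hence Lemmas \ref{l-int} and \ref{l-dir} give $n_E(\lambda)\ls\min\{1,\lambda^{1+\theta}\}$. It remains to apply Lemma \ref{l-abs}(i).
\end{proof}

For the converse, we use the operator
$$A_tf(x):=\frac1{W_t(x)}\int_X\Phi_t(x,y)f(y)\,d\mu(y)=\frac1{W_t(x)}\int_0^t\tau V(x,\tau)B_\tau f(x)\,d\tau.$$
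The second expression shows that
\begin{equation}\label{AB}
|f-A_tf|\ls\int_0^1|f-B_{\sigma t}f|\,d\sigma.
\end{equation}

\begin{lemma}\label{l-sm}
Let $s,t\in(0,1]$ and $f\in L^r(X)$ with $r\in[1,\infty)$. Then
$$|Q_sA_tf|\ls\frac st\,\cM(O_tf).$$
If $r=1$, then also $\|Q_sA_tf\|_1\ls(s/t)^2\|O_tf\|_1$.
\end{lemma}

\begin{proof}
\emph{Step 1}. We claim that, for all $y\in X$ and all bounded Lipschitz functions $\psi$,
\begin{equation}\label{tv}
\left|\int_X\langle\nabla\Phi_t(\cdot,y),\nabla\psi\rangle\,d\mu\right|\ls V(y,t)\|\psi\|_\infty.
\end{equation}
Let $\xi_\delta:=\min\{1,\Phi_t(\cdot,y)/\delta\}$ for $\delta>0$, and note that $\langle\nabla d_y^2,\nabla\xi_\delta\rangle\le0$. If $\varphi\ge0$ is Lipschitz, then (c), applied to $\varphi\xi_\delta$, gives
$$-\int_X\xi_\delta\langle\nabla d_y^2,\nabla\varphi\rangle\,d\mu\le C\int_{B(y,t)}\varphi\,d\mu.$$
As $\delta\to0$, the left-hand side tends to $2\int_X\langle\nabla\Phi_t(\cdot,y),\nabla\varphi\rangle\,d\mu$. The choices $\varphi:=\|\psi\|_\infty\pm\psi$ prove \eqref{tv}.

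\emph{Step 2}. Let $\{x_i\}$ be a maximal $t$-separated subset of $X$. Put $U_i:=B(x_i,2t)$ and $V_i:=V(x_i,t)$. Let $J_i$ be the minimum of $\int_{B(x_i,3t)}|f-c|\,d\mu$ over all constants $c$, attained at $c_i$. Then
\begin{equation}\label{Ji}
J_i\ls V_i\,O_tf\ \text{ almost everywhere on }U_i,\qquad\text{and hence}\qquad\sum_iJ_i\ls\|O_tf\|_1,
\end{equation}
because the balls $B(x_i,t/2)$ are disjoint. On $U_i$ we have $A_tf-c_i=a/b$, where
$$a:=\int_{B(x_i,3t)}\Phi_t(\cdot,y)[f(y)-c_i]\,d\mu(y),\qquad b:=\int_{B(x_i,3t)}\Phi_t(\cdot,y)\,d\mu(y).$$
These functions are Lipschitz, and on $U_i$ they satisfy
$$|a|+t|\nabla a|\ls t^2J_i,\qquad b\sim t^2V_i,\qquad|\nabla b|\ls tV_i.$$
Thus $|\nabla A_tf|\ls J_i/(tV_i)$ on $U_i$ and, by \eqref{Ji},
\begin{equation}\label{grad}
|\nabla A_tf|\ls t^{-1}O_tf\qquad\text{almost everywhere on }X.
\end{equation}
If $\psi$ is Lipschitz and supported in $U_i$, the Leibniz rule gives
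$$\Big\langle\nabla\frac ab,\nabla\psi\Big\rangle=\Big\langle\nabla a,\nabla\frac\psi b\Big\rangle-\Big\langle\nabla b,\nabla\frac{a\psi}{b^2}\Big\rangle+\frac{2\psi\langle\nabla a,\nabla b\rangle}{b^2}-\frac{2a\psi|\nabla b|^2}{b^3}.$$
By \eqref{tv}, the integrals of the first two terms are bounded in absolute value by constant multiples of $V_iJ_i\|\psi/b\|_\infty$ and $V_i^2\|a\psi/b^2\|_\infty$, respectively. The last two terms are estimated pointwise. In this way we obtain
$$\left|\int_X\langle\nabla A_tf,\nabla\psi\rangle\,d\mu\right|\ls t^{-2}J_i\|\psi\|_\infty.$$

Suppose that $f\in L^1(X)$, so that $|\nabla A_tf|\in L^1(X)$ by \eqref{grad}. The balls $U_i$ have bounded overlap. Summing over a uniformly Lipschitz partition of unity subordinate to them, and using \eqref{Ji}, we find that, for every bounded Lipschitz function $\psi$,
\begin{equation}\label{lap}
\left|\int_X\langle\nabla A_tf,\nabla\psi\rangle\,d\mu\right|\ls t^{-2}\|O_tf\|_1\|\psi\|_\infty.
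\end{equation}

\emph{Step 3}. Both $A_tf$ and $|\nabla A_tf|$ belong to $L^r(X)$. By (f), we may integrate by parts to get
$$Q_sA_tf(x)=s^2\int_X\langle\nabla H_s(x,\cdot),\nabla A_tf\rangle\,d\mu.$$
The pointwise estimate follows from \eqref{ker} and \eqref{grad}. Moreover, if $\varphi$ is bounded and has bounded support, then
$$\int_X\varphi\,Q_sA_tf\,d\mu=s^2\int_X\langle\nabla P_s\varphi,\nabla A_tf\rangle\,d\mu.$$
Here $P_s\varphi$ is Lipschitz and $\|P_s\varphi\|_\infty\le\|\varphi\|_\infty$. So \eqref{lap} gives the $L^1$ estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}(ii)]
By part (i), it suffices to prove that
\begin{equation}\label{goal}
\|f\|_{\F}\ls\|f\|_p+\|\cS_{\alpha,q}f\|_p
\end{equation}
whenever the right-hand side is finite. Let $\Omega_t:=B_t(|f-B_tf|)$. By \eqref{AB} and \eqref{area},
\begin{equation}\label{err}
|Q_s(f-A_tf)|\ls\Big(\frac ts\Big)^NP_{2t}\Big(\int_0^1\Omega_{\sigma t}\,d\sigma\Big),\qquad0<s\le t\le1.
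\end{equation}

\emph{Step 1}. We first show that $f$ has some positive smoothness. The H\"older inequality gives $\int_0^1\Omega_{\sigma t}\,d\sigma\ls t^\alpha\cS_{\alpha,q}f$. Also, $O_tf\ls\cM f$ almost everywhere. Hence, by \eqref{err} and Lemma \ref{l-sm},
$$|Q_sf|\ls\Big(\frac ts\Big)^Nt^\alpha\cM(\cS_{\alpha,q}f)+\frac st\,\cM\cM f.$$
For $t:=s^{(N+1)/(N+1+\alpha)}$, both coefficients equal $s^{\alpha/(N+1+\alpha)}$. Thus $f\in F^\beta_{p,q}(X)$ with $\beta:=\alpha/(N+3)$.

\emph{Step 2}. Let $\ve\in(0,1)$. Define $E_s:=Q_sA_{s/\ve}$ for $s<\ve$, and $E_s:=0$ otherwise. We estimate $n_E$ with constants independent of $\ve$. Let $s=\lambda R<\ve$ and $t:=s/\ve$, so that $t/R=\lambda/\ve$. By Lemma \ref{l-sm} and \eqref{osc},
\begin{equation}\label{two}
|E_sP_Rg|\ls\min\{\ve,\lambda\}\,\cM\cM g\qquad\text{and}\qquad\|E_sP_R\|_{1\to1}\ls\ve\min\{\ve,\lambda\}.
\end{equation}
If $\lambda\le\ve$, then $t\le R$, and there is a second $L^1$ estimate. Indeed,
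$$E_sP_R=\lambda^2P_sQ_R-Q_s(I-A_t)P_R,$$
so \eqref{AB} and Lemma \ref{l-dir} give $\|E_sP_R\|_{1\to1}\ls(\lambda/\ve)^2$. A weighted geometric mean of the two estimates yields
$$\|E_sP_R\|_{1\to1}\ls(\ve\lambda)^{2/3}(\lambda/\ve)^{2/3}=\lambda^{4/3}.$$
If $\lambda>\ve$, then \eqref{two} gives the bound $\ve^2\le\ve^{4/3}$. Thus, in all cases,
$$\|E_sP_R\|_{1\to1}\ls\min\{\ve,\lambda\}^{4/3}.$$
Choose $\theta\in(0,1/m)$ with $1+\theta/3>\alpha$. By \eqref{two} and Lemma \ref{l-int}(ii),
$$n_E(\lambda)\ls\min\{\ve,\lambda\}^{1+\theta/3}.$$

\emph{Step 3}. The number $\kappa$ in Lemma \ref{l-abs} therefore satisfies $\kappa\ls\ve^{1+\theta/3-\alpha}$. Fix $\ve$, depending only on $K$, $N$, $\alpha$, $p$ and $q$, such that $\kappa\le1/8$. By \eqref{err},
$$|(Q_s-E_s)f|\ls\int_0^1\cM(\Omega_{\sigma s/\ve})\,d\sigma\qquad\text{for }s<\ve,$$
while $|(Q_s-E_s)f|\ls\cM f$ for $s\in[\ve,1)$. From Step 1, Lemma \ref{l-abs}(ii), the Minkowski inequality and (g), we conclude that
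$$\|f\|_{\F}\ls\|f\|_p+\int_0^1\sigma^\alpha\,d\sigma\;\|t^{-\alpha}\Omega_t\|_{p,q}.$$
This gives \eqref{goal} and completes the proof of Theorem \ref{t2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The characterization and the first equivalence follow from Theorem \ref{t2}(ii), with $\alpha=1$ and $q=2$, and Remark \ref{r1}(iii). If $K=0$, then $(X,d/L,\mu)$ is an $\RCD(0,N)$ space for every $L>0$. On this space the first equivalence reads
$$\|f\|_p+L\|\nabla f\|_p\sim\|f\|_p+L\left\|\left[\int_0^L|f-B_tf|^2\,\frac{dt}{t^3}\right]^{1/2}\right\|_p,$$
with constants independent of $L$. We divide by $L$ and let $L\to\infty$.
\end{proof}

For the rest of this section, $X$ is uniformly non-collapsed. Then $V(x,t)\sim t^N$ for $t\in(0,1]$. Let $\omega_N$ be the volume of the Euclidean unit ball, and put
$$\Theta_t:=\frac{N+2}{\omega_Nt^{N+2}}\,W_t,\qquad L_th:=\frac{2(N+2)}{\omega_Nt^{N+2}}\,V(\cdot,t)\,(h-B_th).$$
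On $\mathbb R^N$ one has $\Theta_t=1$, and $L_th\to-\Delta h$ as $t\to0$ for smooth $h$. If $u$ and $h$ lie in dual Lebesgue spaces, symmetrization gives
\begin{equation}\label{sym}
\int_XuL_th\,d\mu=\frac{N+2}{\omega_Nt^{N+2}}\int_X\int_{B(y,t)}[u(z)-u(y)][h(z)-h(y)]\,d\mu(z)\,d\mu(y).
\end{equation}
This is an approximate Korevaar--Schoen energy. Its limit as $t\to0$ has been studied in \cite{gty,aks}. We need an estimate which is uniform over all scales and locations, and we derive it from \eqref{id} and the following lemma.

\begin{lemma}\label{l-vol}
There is a function $\zeta:(0,1]\to(0,\infty)$, depending only on $K$, $N$ and $v$, such that $\zeta(\tau)\to0$ as $\tau\to0$ and
$$B_r(|1-\Theta_t|)(x)\le\zeta(t/r),\qquad x\in X,\ 0<t\le r\le1.$$
\end{lemma}

\begin{proof}
Dividing the distance by $r$, we may assume that $r=1$. The pointed space $(X,x)$ then belongs to the class of pointed non-collapsed $\RCD(K,N)$ spaces with $V(x,1)\ge v'$, where $v'>0$ depends only on $K$, $N$ and $v$. This class is compact for pointed measured Gromov--Hausdorff convergence \cite[Theorem 1.2]{dpg}.

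Let $V_K(\tau)$ be the volume of a ball of radius $\tau$ in the $N$-dimensional model space with Ricci curvature $K$, and consider
$$\delta_\tau(X,x):=\fint_{B(x,1)}\left[1-\frac{V(y,\tau)}{V_K(\tau)}\right]d\mu(y).$$
Since spheres have measure zero, $\delta_\tau$ is continuous on this class. By the Bishop--Gromov inequality, the integrand decreases as $\tau\downarrow0$. By \cite{dpg}, it is non-negative and its limit is $0$ almost everywhere. Hence the Dini theorem shows that $\delta_\tau\to0$ uniformly on the class. The lemma follows, because $V_K(\tau)/(\omega_N\tau^N)\to1$ and
$$1-\Theta_t(y)=\frac{N+2}{t^{N+2}}\int_0^t\tau^{N+1}\left[1-\frac{V(y,\tau)}{\omega_N\tau^N}\right]d\tau.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Again it suffices to prove \eqref{goal} when its right-hand side is finite. Let $\beta:=1+\frac1{6m}$. By Theorem \ref{t2}(ii), we may assume that $\alpha>\beta$. Since $\cS_{\beta,q}f\le\cS_{\alpha,q}f$, the same theorem shows that $f\in F^\beta_{p,q}(X)$. For $\ve\in(0,1)$, define
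$$E_s:=Q_s-s^2P_sL_{\ve s},\qquad s\in(0,1).$$
Below, $s=\lambda R$ and $t:=\ve s$. The constants in Steps 1 and 2 do not depend on $\ve$.

\emph{Step 1}. We find a majorant of $n_E$ which is independent of $\ve$. By \eqref{ker},
$$|H_s(x,z)-H_s(x,y)|\ls\frac ts\,H_{2s}(x,y)\qquad\text{if }d(y,z)<t.$$
So \eqref{sym}, with $u:=H_s(x,\cdot)$, and \eqref{osc} give
$$s^2|P_sL_tP_Rg|\ls\frac st\,P_{2s}\big(O_t(P_Rg)\big)\ls\lambda\,\cM\cM g.$$
Since $Q_sP_R=\lambda^2P_sQ_R$, we also have $|Q_sP_Rg|\ls\min\{1,\lambda^2\}\cM\cM g$. Therefore
\begin{equation}\label{pw}
|E_sP_Rg|\ls\lambda\,\cM\cM g\qquad\text{for all }\lambda>0.
\end{equation}
If $\lambda\le1$, we have in addition
$$|E_sP_Rg|\ls\lambda^2\cM\cM g+\ve^{-2}\cM\big((I-B_{\ve\lambda R})P_Rg\big).$$
By Lemma \ref{l-dir} and (g), this gives $[E_{\lambda R}P_R]_{p_0,q_0}\ls\lambda^2$ for all $p_0,q_0\in(1,2)$. Choose $\theta<\min\{1,2/m\}$ with $1+\theta>\alpha$. Then \eqref{pw} and Lemma \ref{l-int} yield
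\begin{equation}\label{maj}
n_E(\lambda)\ls\min\{\lambda,\lambda^{1+\theta}\}.
\end{equation}

\emph{Step 2}. We show that $n_E(\lambda)\to0$ as $\ve\to0$, for each fixed $\lambda$. Let $\|g_1\|_2=\|g_2\|_2=1$, $u:=P_sg_1$ and $h:=P_Rg_2$. Then
$$\int_Xg_1E_sP_Rg_2\,d\mu=s^2\int_X\big[\langle\nabla u,\nabla h\rangle-uL_th\big]\,d\mu.$$
We apply \eqref{id} with $u-u(x)$ in place of $u$, integrate in $x$, and compare with \eqref{sym}. This gives
\begin{align*}
&\left|\int_X\big[uL_th-\Theta_t\langle\nabla u,\nabla h\rangle\big]\,d\mu\right|\\
&\quad\ls\int_X\fint_{B(x,t)}|u(y)-u(x)|\big[|\Delta h(y)|+t^{-2}|\rho(x,y)|\big]\,d\mu(y)\,d\mu(x)\ls\ve R^{-2}.
\end{align*}
In the last step we used $|u(y)-u(x)|\ls\ve P_{2s}|g_1|(x)$, which follows from \eqref{sup}, together with \eqref{fub}, \eqref{rho} and $\|\Delta h\|_2+\|\nabla h\|_2\ls R^{-2}$.

Let $r:=\min\{s,R\}$, and let $\ve$ be so small that $t/r=\ve\max\{1,\lambda\}\le1$. By \eqref{fub}, \eqref{sup} and Lemma \ref{l-vol},
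\begin{align*}
\int_X|1-\Theta_t||\nabla u||\nabla h|\,d\mu
&\ls\frac1{sR}\int_XB_r(|1-\Theta_t|)\,P_{2s}|g_1|\,P_{2R}|g_2|\,d\mu\\
&\le\frac{\zeta(t/r)}{sR}.
\end{align*}
Combining these estimates, we obtain
$$\sup_R\|E_{\lambda R}P_R\|_{2\to2}\ls\ve\lambda^2+\lambda\,\zeta\big(\ve\max\{1,\lambda\}\big).$$
By \eqref{pw} and Lemma \ref{l-int}(iii), $n_E(\lambda)\to0$ as $\ve\to0$, at a rate which depends on $X$ only through $K$, $N$ and $v$.

\emph{Step 3}. Since $1<\beta<\alpha<1+\theta$, the right-hand side of \eqref{maj} is integrable against $\max\{\lambda^{-\alpha},\lambda^{-\beta}\}\,d\lambda/\lambda$. By Step 2 and dominated convergence, we can fix $\ve$, depending only on $K$, $N$, $v$, $\alpha$, $p$ and $q$, such that $\kappa\le1/8$ in Lemma \ref{l-abs}. For this $\ve$, \eqref{area} gives
$$|(Q_s-E_s)f|=s^2|P_sL_{\ve s}f|\ls P_s|f-B_{\ve s}f|\ls\cM\big(B_{\ve s}(|f-B_{\ve s}f|)\big).$$
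Now \eqref{goal} follows from Lemma \ref{l-abs}(ii) and (g). The last assertion of Theorem \ref{t3} is the case $q=2$, by Remark \ref{r1}(ii).
\end{proof}

\section{Further Remarks}\label{s3}

In this section we give the two examples announced in Remark \ref{r2}.

\subsection{Sharpness of the Smoothness Range}\label{s3.1}

\begin{theorem}\label{t4}
Let $p\in(2,\infty)$, $q\in(1,\infty)$ and $\alpha\in(1+2/p,2)$. Then there are a uniformly non-collapsed $\RCD(0,2)$ space $X$ and a function $f\in\F$ such that neither $\cS_{\alpha,q}f$ nor $\cG_{\alpha,q}f$ belongs to $L^p(X)$.
\end{theorem}

\begin{proof}
Let $\nu:=\alpha-2/p\in(1,2)$, and let
$$X:=\{re^{i\vartheta}:\ r\ge0,\ 0\le\vartheta\le\pi/\nu\}$$
carry the Euclidean distance and the Lebesgue measure. This sector is convex. Hence it is a uniformly non-collapsed $\RCD(0,2)$ space, and $\Delta$ is its Neumann Laplacian. The function $u:=r^\nu\cos(\nu\vartheta)$ is harmonic and satisfies the Neumann condition.

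Let $f:=\eta(r)u$, where $\eta$ is smooth, has compact support, and equals $1$ on $[0,2]$. Then $f\in D(\Delta)$, and $\Delta f$ is bounded with compact support. Thus $|Q_tf|\le t^2\cM(\Delta f)$, and so $f\in\F$.

For $|x|<1/2$, the ball $B(x,1)$ of $X$ is given by $r<\varrho(x,\vartheta)$, where $\varrho$ is smooth and positive. Integrating in polar coordinates, we see that $B_1u$ extends smoothly to a neighborhood of the origin in the plane. The function $u$ does not, since $1<\nu<2$. Hence
$$c:=\int_{B(0,1/2)}|u-B_1u|\,d\mu>0.$$
If $2|x|<t<1$, then, by homogeneity,
$$B_t(|f-B_tf|)(x)\ge\frac1{\pi t^2}\int_{B(0,t/2)}|u-B_tu|\,d\mu=\frac c\pi\,t^\nu.$$
Integrating over $t\in(2|x|,4|x|)$, we find that $\cS_{\alpha,q}f(x)\gtrsim|x|^{\nu-\alpha}=|x|^{-2/p}$ for $|x|<1/4$. Thus $\cS_{\alpha,q}f\notin L^p(X)$. By (g), also $\cG_{\alpha,q}f\notin L^p(X)$.
\end{proof}

\subsection{Doubling Spaces Supporting a Poincar\'e Inequality}\label{s3.2}

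\begin{theorem}\label{t5}
There are a compact geodesic doubling metric measure space $X$, supporting a $(1,1)$-Poincar\'e inequality, and a Lipschitz function $f$ on $X$ such that $\cG_{1,2}f=\infty$ on a set of positive measure.
\end{theorem}

\begin{proof}
We use the Laakso diamond space \cite{lp}. Start from $[0,1]$ with the Lebesgue measure. At each stage, divide every edge into four equal edges, and replace the path formed by the two middle ones by two parallel branches, each carrying half of its measure. The limit $(X,d,\mu)$ of these graphs, with their path metrics, is compact, geodesic and doubling, and supports a $(1,1)$-Poincar\'e inequality \cite{ck}.

Let $f:X\to[0,1]$ be the natural projection. It is $1$-Lipschitz and maps $\mu$ to the Lebesgue measure. Let $x_0$ be the point with $f(x_0)=5/16$ on one of the two branches of the first stage. The ball $B(x_0,1/8)$ consists of three pieces:
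\begin{itemize}
\item the points with $f\in(3/16,1/4]$;
\item the points of the branch containing $x_0$ with $f\in(1/4,7/16)$;
\item the points of the other branch with $f\in(1/4,5/16)$.
\end{itemize}
Thus the image under $f$ of the measure on this ball has density $1$ on $(3/16,5/16)$ and $1/2$ on $(5/16,7/16)$. It follows that
$$f(x_0)-B_{1/8}f(x_0)=\frac1{48}.$$

Spheres in a doubling geodesic space have measure zero, so $B_tf(x)$ is continuous in $(x,t)$. Hence there are a neighborhood $U$ of $x_0$ and an open interval $J\subset(1/16,1/4)$ such that, for all $x\in U$ and $t\in J$,
\begin{equation}\label{laak}
|f(x)-B_tf(x)|\ge t/12
\end{equation}
and $B(x,t)$ contains neither endpoint of $X$.

For each $j\in\mathbb N$, the space $X$ is the union of $6^j$ copies of itself, scaled by $4^{-j}$ and meeting only at their endpoints. On each copy, the measure is a multiple of the original one, and $f$ is the rescaled projection plus a constant. Let $U_j$ be the union of the corresponding copies of $U$. Then $\mu(U_j)=\mu(U)$, and \eqref{laak} holds for all $x\in U_j$ and $t\in4^{-j}J$. The intervals $4^{-j}J$ are disjoint, so
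$$(\cG_{1,2}f)^2\ge\frac1{144}\int_J\frac{dt}t\,\sum_{j\in\mathbb N}\chi_{U_j}.$$
The sum is infinite on $\limsup_{j\to\infty}U_j$, a set of measure at least $\mu(U)>0$.
\end{proof}

\end{document}
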